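# State preparation and measurement of a grid-state qubit with modeled errors below $10^{-5}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Grid-state qubits store a protected qubit in one oscillator, but they are prepared and read through a noisy auxiliary qubit. The lowest state preparation and measurement (SPAM) error reported for them is $7(7)\times10^{-4}$, at a survival probability of 0.09. Here we study protocols that couple the auxiliary qubit to a single quadrature. Even under photon loss, their statistics are exactly those of a qubit probing a classical diffusing phase. We use this reduction to construct a three-gate check for both preparation and measurement. In the noise model of the record experiment and at its device parameters, we prove a SPAM error of at most $5.4\times10^{-6}$, averaged over the six cardinal states. The average survival probability is at least 0.096, starting from grid states with $\Delta=0.38$. We also remove postselection entirely and obtain an error $\exp[-\Omega(1/\sqrt{\kappa\tau})]$, where $\kappa\tau$ is the loss per round. No postselection-free protocol improves this scaling against worst-case auxiliary faults. All results are analytical.

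## I. Introduction

Gottesman–Kitaev–Preskill codes, or grid codes [1], have been corrected beyond break-even in superconducting cavities [2]. Their preparation and measurement remain difficult, because a transmon with percent-level errors must probe an oscillator that keeps losing photons.

The finite-energy measurement of Refs. [3,4] has a noiseless error of about $0.4\Delta^6$, which is near $10^{-3}$ at $\Delta=0.38$. Longer composite readouts tolerate displacement errors, but noise offsets their benefit on undisplaced states [5]. Turcotte *et al.* [6] combined postselected stabilization with repeated finite-energy measurements. They measured a SPAM error of $7(7)\times10^{-4}$ with a total survival probability of 0.09. To our knowledge this is the best reported value for a grid-state qubit. They also found that back-action correlates successive errors and limits the useful number of repetitions.

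In this work, every gate is generated by the quadrature being measured. Neither back-action nor an auxiliary fault can then change the measured variable. Photon loss still makes it diffuse, so we use a narrow filter to reject runs that drift toward the opposite logical value. In the noise model of Ref. [6], the resulting bound is two orders of magnitude below the measured value, at the same survival probability. We then find the optimal scaling when no run may be discarded.

Several ingredients are known. Preparation by modular measurement is due to Refs. [7,8], with a flagged, postselected version in Ref. [9]. Majority voting is discussed in Ref. [10], and rescaling the lattice to follow loss in Ref. [11]. Ref. [12] describes repeated modular measurements with a noisy qubit through classical distributions. Rejection of ambiguous quadrature values is used in Ref. [13]. Our check is a narrowband composite pulse in the sense of Ref. [14], and Ref. [5] applied composite pulses to grid-state readout. What we add are the protocol, its error bound with all noise channels acting together, and the optimal scaling law.

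## II. Methods

### A. Setup and noise model

A storage mode with $[\hat x,\hat p]=i$ is controlled by echoed conditional displacement (ECD) gates [15]. We adopt the noise model of Appendices B and D of Ref. [6], with the parameters of that device:

- The storage loses photons at all times, at rate $\kappa=1/(360\,\mu\mathrm s)$.
- An ECD is generated by $g(t)\hat x\hat\sigma_z$. At its midpoint the qubit is flipped and $g$ changes sign. It lasts at least $0.45\,\mu$s.
- During gates the qubit decays and dephases, with $T_1=72\,\mu$s and $T_{2\mathrm E}=47\,\mu$s.
- Qubit rotations and resets are ideal. Each readout is flipped with probability $0.025$, which matches the visibility $0.95$.
- Readout and reset take $2.33\,\mu$s when only the outcome $g$ is kept, and $3.22\,\mu$s when both outcomes are kept. These are the summed timings of the preparation and measurement sequences of Ref. [6].

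Because of the echo, a gate of duration $t$ is free of qubit jumps with the state-independent probability $\exp[-t/4T_1-t/2T_{2\mathrm E}]$. It then acts as with a noiseless qubit. Our gates last at most $0.54\,\mu$s. The fault probability is therefore below $0.008$ for one gate and below $0.023$ for three. We allow a fault to act arbitrarily on the qubit.

### B. Grid-state encoding

Each logical Pauli operator of the square code is $e^{i\ell\hat x}$ for a suitable quadrature $\hat x$. Here $\ell^2=\pi$ for $X$ and $Z$, and $\ell^2=2\pi$ for $Y$. We follow the contraction caused by loss by defining a phase and a clock,

$$\theta=\ell e^{\kappa t/2}x,\qquad u=(e^{\kappa t}-1)/\kappa .$$

The logical values $+1$ and $-1$ correspond to $\theta=0$ and $\theta=\pi$ modulo $2\pi$.

**Lemma.** *Suppose the qubit starts uncorrelated with the storage and couples to it only through $\hat x$. For any noise, measurements and feedback on the qubit, the measurement record is distributed as if $\theta$ were a classical Brownian motion. This motion has variance $\ell^2\kappa/2$ per unit of $u$, and starts from the quadrature distribution of the input. Qubit faults do not affect it.*

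The proof is in Appendix A. For a gate of clock duration $T$ we take $|g|=\ell e^{3\kappa t/2}/2T$. The gate then rotates the qubit by the average of $\theta$ over its duration. Qubit rotations let us choose the axis and subtract a target value from the angle.

### C. Postselected state preparation

A *check* starts with the qubit in $|g\rangle$. It applies three ECD gates about equatorial axes with azimuths $(0,\gamma,0)$, where $\cos\gamma=-1/4$. It passes if the readout gives $g$. For a constant phase $\theta$, measured from the target, the amplitude to pass is

$$a(\theta)=\cos\frac\theta2\;\frac{1+3\cos\theta}{4}. \tag{1}$$

Thus $a(0)^2=1$, $a(\pi)^2=0$ and $a(\pi/2)^2=1/32$. A single-gate measurement passes half the time at $\pi/2$, so the check is much better at catching a phase in transit.

Preparation starts from a *seed*, which is a rough version of the desired cardinal state, such as the output of an optimized ECD sequence [15]. We apply six checks whose target is the desired logical value, and keep the run if all pass. Without noise the resulting operator $a(\hat\theta)^6$ is a function of the Pauli operator, so it commutes with both stabilizers.

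We say that a seed has *quality* $\lambda$ if its phase density is at least $\lambda$ times a wrapped Gaussian centered on the target, with variance $\ell^2\Delta^2/2$ and $\Delta=0.38$. A grid state with peaks of width $\Delta$ has $\lambda=1$, up to the negligible overlap of its peaks. A source that produces this state with probability $\lambda$, and anything else otherwise, has quality $\lambda$.

### D. Logical measurement

The measurement begins with a single-gate *selection* round. Without faults it returns $+1$ with probability $\cos^2(\theta/2)$. Six checks follow, with the selected value as target. The value is reported if all six pass, and the run is discarded otherwise. This needs one bit of feedforward and no knowledge of which eigenstate was prepared.

#### 1. Timing

Fix $\tau$ by $2\pi\kappa\tau=0.07$, so that $\tau\simeq4.01\,\mu$s, and take $T=\tau/8$. The selection gate is centered at $u=0$. The checks are centered at $u=\pm(15/14+j)\tau$ for $j=0,\dots,5$.

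Then $0.93<du/dt<1.07$ throughout. In real time, each gate lasts between $0.46$ and $0.54\,\mu$s. At least $2.34\,\mu$s follows each check, and at least $3.25\,\mu$s follows the selection. The constraints of Sec. II A are met. Since the seed is supplied at $t<0$, its lattice is dilated by 3.7%.

#### 2. SPAM error metric

For each cardinal state, let $P_{\rm s}$ be the probability that a run survives both stages. Let $P_{\rm w}$ be the probability that it survives and reports the wrong value. The metric $\epsilon_{\rm SPAM}=1-F_{\rm L}$ of Ref. [6] equals the average of $P_{\rm w}/P_{\rm s}$ over the six states.

### E. Total SPAM performance

**Theorem 1.** *In the model of Sec. II A, every seed with $\operatorname{Var}\hat p\le4$ obeys the bounds on $P_{\rm w}$ below. If it has quality $\lambda$, it also obeys the other bounds.*

| States | $P_{\rm w}\le$ | $P_{\rm s}\ge$ | $P_{\rm w}/P_{\rm s}\le$ |
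|---|---|---|---|
| $\pm X,\ \pm Z$ | $1.14\times10^{-7}$ | $0.115\,\lambda$ | $1.0\times10^{-6}/\lambda$ |
| $\pm Y$ | $8.4\times10^{-7}$ | $0.060\,\lambda$ | $1.4\times10^{-5}/\lambda$ |

*The average survival probability is thus at least $0.096\,\lambda$, and*

$$\epsilon_{\rm SPAM}\le5.4\times10^{-6}/\lambda. \tag{2}$$

The proof is in Appendices B and C. A grid state with $\Delta=0.38$ has $\operatorname{Var}\hat p\simeq3.5$, or $3.7$ after dilation, so it meets the hypothesis. The bound on $P_{\rm w}$ assumes nothing about the logical content of the seed. The error stays below $10^{-5}$ even if the seed source fails 40% of the time.

### F. SPAM without postselection

Discarding measurements is costly in an algorithm, so we now require $P_{\rm s}=1$. Consider rounds of real duration $\tau$, with $\kappa\tau$ a free parameter. Each round is independently faulty with probability $p_{\rm f}$. A fault acts arbitrarily on the qubit and its readout. Single-gate rounds of the device above have $p_{\rm f}<0.033$.

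**Theorem 2.** *Let $0<p_{\rm f}\le0.1$.*

*(a) There is a protocol with one ECD per round and $P_{\rm s}=1$ such that, for any seed and any faults,*

$$\epsilon_{\rm SPAM}\le10\exp\!\Big(-\frac1{320\sqrt{\kappa\tau}}\Big). \tag{3}$$

*(b) Let $\hat W$ be the logical $X$ or $Z$ displacement. Let $\rho_\pm$ be two storage states, and let $\mu$ be the root fidelity between $\hat W\rho_+\hat W^\dagger$ and $\rho_-$. Consider any postselection-free measurement built from qubit operations, feedback, and conditional or unconditional displacements in any directions. There is a choice of faults for which its average error on $\rho_\pm$ is at least*

$$\frac{\mu^2p_{\rm f}}4\exp\!\Big(-\sqrt{\frac{2\pi\ln(1/p_{\rm f})}{\kappa\tau}}\Big). \tag{4}$$

The proof is in Appendix D. Opposite cardinal states have $\mu$ close to one, and $\mu=1$ for the protocol in (a). At fixed auxiliary noise, the optimal worst-case error is therefore $\exp[-\Theta(1/\sqrt{\kappa\tau})]$. In particular, auxiliary noise sets no error floor. The constant in Eq. (3) is not optimized, and that bound is not useful at present loss rates.

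## III. Conclusion

Coupling to one quadrature reduces grid-state SPAM to a classical diffusion problem. This gives a proven error below $10^{-5}$ at the parameters of an existing device, and the optimal scaling without postselection.

Equation (2) is a bound within a model, while the value in Ref. [6] is measured. The model omits Kerr terms, storage dephasing, dispersive rotations during readout, imperfect resets and calibration errors. An experiment is needed to learn how much of the gain survives them.

The checks also narrow the peaks in $\hat x$, which raises the photon number. The conjugate quadrature is left uncorrected during the $25\,\mu$s of preparation. The SPAM metric does not register these costs, and Theorem 1 does not bound them. We have not improved the magic-state error of Ref. [6], since magic states are sensitive to shifts in both quadratures.

## Appendix A: Theoretical framework

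We prove the Lemma. Let $\varrho(x)=\langle x|\rho|x\rangle$, which is an operator on the qubit. The probability of a record is $\int\operatorname{tr}\varrho\,dx$ for the corresponding unnormalized state.

The adjoint of the loss dissipator maps $f(\hat x)$ to $-\hat xf'/2+f''/4$. Also $\langle x|[\hat x\hat\sigma_z,\rho]|x\rangle=x[\hat\sigma_z,\varrho]$. The master equation therefore closes on $\varrho$:

$$\partial_t\varrho=-igx[\hat\sigma_z,\varrho]+\mathcal L_{\rm q}\varrho+\frac\kappa2\partial_x(x\varrho)+\frac\kappa4\partial_x^2\varrho .$$

Here $\mathcal L_{\rm q}$ acts only on the qubit. Pulses, faults, readouts and resets also act on $\varrho(x)$ at fixed $x$.

This is the forward equation of a qubit driven by the classical process $dx=-\kappa x\,dt/2+\sqrt{\kappa/2}\,dW_t$. The initial conditions agree, so the record probabilities agree. Finally $d\theta=\ell e^{\kappa t/2}\sqrt{\kappa/2}\,dW_t$, whose variance is $\ell^2\kappa\,du/2$. An unconditional displacement just shifts $x$. ∎

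In Appendices B and C we use

$$r=\ell^2\kappa\tau=\begin{cases}0.035&(X,Z)\\0.07&(Y),\end{cases}\qquad r_0=\tfrac{15}{14}r,\qquad d=\frac r{16},\qquad c=\frac98 .$$

The phase gains variance $r/2$ between neighboring checks, $r_0/2$ between the selection and an adjacent check, and $d$ during one gate. By symmetry we take the prepared value to be $+1$.

## Appendix B: Response of one check

### 1. Amplitude

Let $\phi_1,\phi_2,\phi_3$ be the averages of $\theta$ over the three gates, measured from the target. Define

$$z=\frac{7\phi_1+2\phi_2+7\phi_3}{16},\qquad\nu=\phi_1-2\phi_2+\phi_3,\qquad\omega=\phi_3-\phi_1 .$$

Multiplying the three rotations gives the passing amplitude

$$A=\cos\tfrac{\phi_2}2\cos\tfrac{\phi_1+\phi_3}2+\tfrac14\sin\tfrac{\phi_2}2\sin\tfrac{\phi_1+\phi_3}2\pm i\tfrac{\sqrt{15}}4\sin\tfrac{\phi_2}2\sin\tfrac\omega2 .$$

Hence $(\operatorname{Im}A)^2\le15\omega^2/64$, and

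$$\operatorname{Re}A=\tfrac38\cos\!\Big(\frac{3z}2-\frac{5\nu}{32}\Big)+\tfrac58\cos\!\Big(\frac z2+\frac{9\nu}{32}\Big). \tag{B1}$$

At $\nu=0$ this equals $a(z)$. Now include faults, with probability at most $0.023$, and readout flips. Given the path and the earlier outcomes, the passing probability $P$ satisfies

$$0.025+0.928|A|^2\le P\le0.04685+0.92815|A|^2 . \tag{B2}$$

### 2. Upper bound

With $h=\cos(z/2)$ we have $a=h(3h^2-1)/2$. Thus $|a|\le1/9$ when $|h|\le2/3$, which covers $1.7\le|z|\le\pi$.

The function $a$ is even and entire of order one, with only real zeros. By its product expansion, $-\ln a^2$ has nonnegative Taylor coefficients up to the first zero at $|z|=1.91$. In that range,

$$-\ln a^2\ge z^2+\tfrac{17}{192}z^4 .$$

In particular $a^{-2}\ge1+z^2+z^4/2$. Using $a^2-\frac1{81}\le a^2\exp(-a^{-2}/81)$ and completing the square in $z^2$ gives

$$a^2-\tfrac1{81}\le\exp\!\Big[-\tfrac1{81}-\tfrac{82}{81}z^2-\big(\tfrac{17}{192}+\tfrac1{162}\big)z^4\Big]\le1.02138\,e^{-cz^2}.$$

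Next we treat $\nu$. From Eq. (B1), $\partial_\nu\operatorname{Re}A=-\frac{15}{64}\sin^3(z/2)$ at $\nu=0$. Everywhere, $|\partial_\nu\operatorname{Re}A|\le\frac{15}{64}$ and $|\partial^2_\nu\operatorname{Re}A|\le\frac{15}{256}$.

With $s=|\sin(z/2)|$ we also have $|a|s^3\le1/9$. This is clear for $|h|\le2/3$. Otherwise $|a|s^3=|h|s\cdot s^2(2-3s^2)/2\le1/12$. Taylor's theorem now gives

$$(\operatorname{Re}A)^2\le a(z)^2+\tfrac5{96}|\nu|+0.114\,\nu^2 .$$

Inserting these estimates in Eq. (B2),

$$P\le\underbrace{0.0584+0.049|\nu|+0.106\,\nu^2+0.218\,\omega^2}_{\text{floor}}+\underbrace{0.948\,G(z)}_{\text{peak}} . \tag{B3}$$

Here $G$ has period $2\pi$, equals $e^{-cz^2}$ for $|z|\le1.7$, and vanishes for $1.7<|z|\le\pi$.

### 3. Lower bound

Let $Q=z^2+15\nu^2/256$. This is the weighted mean square of the two angles in Eq. (B1). For $Q\le9/4$ both squared angles are at most 6. Since $\cos\sqrt t$ is convex on $[0,\pi^2]$, we get $\operatorname{Re}A\ge\cos\sqrt Q>0$.

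We claim that

$$0.025+0.928\cos^2\!\sqrt Q\ge0.953\,e^{-Q-Q^2/3}.$$

- For $\sqrt Q\le1.3$, the function $(-\ln\cos^2\sqrt Q-Q)/Q^2$ is increasing, and it is below $0.332$ at the endpoint.
- For $1.3\le\sqrt Q\le1.5$, both sides decrease. At $\sqrt Q=1.35,1.40,1.45,1.50$ the left side exceeds $0.0695,0.0518,0.0384,0.0296$. At $1.30,1.35,1.40,1.45$ the right side is below $0.0679,0.0510,0.0374,0.0267$.
- For $\sqrt Q\ge1.5$, the right side is below $0.025$.

Together with Eq. (B2), this gives for every path

$$P\ge0.953\,e^{-Q-Q^2/3}. \tag{B4}$$

The same bound holds for a correct selection, with $Q=z_0^2/4$, where $z_0$ is the average phase during the selection gate.

## Appendix C: Proof of Theorem 1

### 1. Removing the seed

The initial density $f(x)$ of $\hat x$ obeys $\int|f'|\le2\sqrt{\operatorname{Var}\hat p}\le4$, by the Cauchy–Schwarz inequality. A periodic function exceeds its mean by at most half its total variation over a period. The initial density of $\theta$ modulo $2\pi$ is therefore at most

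$$K=\frac1{2\pi}+\frac{2}{\ell\sqrt{0.93}}\le\begin{cases}1.33&(X,Z)\\0.987&(Y).\end{cases}$$

We may thus replace the initial distribution by $K\,d\theta$ on $[0,2\pi)$.

From now on, $z_i$ denotes the weighted phase of check $i$ before its target is subtracted. Call a path *regular* if the $z_i$ differ by less than $2.88$ within each stage, and by less than $6$ between the stages. These differences have variances at most $0.175$ and $0.425$. Irregular paths therefore have probability at most

$$30e^{-2.88^2/0.35}+36e^{-36/0.85}<2\times10^{-9}.$$

A wrong report needs six passes with target $0$, a wrong selection, and six passes with target $\pi$. Bound each pass by Eq. (B3). The reflection $\theta(u)\mapsto\pi-\theta(-u)$ preserves the product of these twelve bounds, the path measure on the circle, and regularity.

The probability of a wrong selection is at most $0.025+0.95[0.008+0.992\sin^2(z_0/2)]$. This expression and its reflected image sum to less than $1.008$. It can therefore be replaced by the constant $0.504$.

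### 2. Expanding the product

Expand the product into floor and peak factors. Consider a term with $j$ floors in the preparation, $j'$ floors in the measurement, and $n=12-j-j'$ peaks.

On a regular path, all nonzero preparation peaks have a common center $2\pi m$. All nonzero measurement peaks have a common center too, equal to $2\pi m\pm\pi$ when both stages contain peaks. Summing over $m$ extends the initial integral to the real line. The two signs give a factor 2, which is absent if one stage has no peak. We now drop regularity and the cutoff in $G$, which only increases the term.

*Floors.* A floor depends only on the increments inside its own check. The peaks depend on those increments only through their sum $\xi$. The Brownian covariance gives

$$\operatorname{Var}\nu=d,\qquad\operatorname{Var}\omega=\tfrac53d,\qquad\operatorname{Cov}(\omega,\xi)=2d,$$

and $\nu$ is independent of $(\omega,\xi)$. Since $d\le0.004375$, averaging over $\nu$ bounds the floor by

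$$0.0615+0.218\,\omega^2\le0.0615\,e^{3.55\omega^2}.$$

This weight has mean at most $b=0.064$. After normalization it leaves $\xi$ a centered Gaussian. The variance of $\xi$ grows by $7.1(2d)^2/(1-7.1\cdot\frac53d)<0.0006$.

*Peaks.* Let $\theta_i$ be the phase at the center of check $i$. The $z_i$ have the covariance of the $\theta_i$, minus $\delta=143d/256$ on the diagonal. So the $\theta_i$ are distributed as the $z_i$ plus independent Gaussians $\zeta_i$ of variance $\delta$. With $1/c'=1/c-2\delta$,

$$e^{-cz^2}=(1-2c\delta)^{-1/2}\,\mathbb E_\zeta\,e^{-c'(z+\zeta)^2}.$$

Since $c'>c$, each peak can be replaced by $w\,e^{-c(\theta_i-t_i)^2}$, where $w=0.951$ and $t_i\in\{0,\pi\}$ is its center.

### 3. Gaussian integrals

Two operations act on a function $e^{-(\theta-t)^2/R}$:

- Diffusion by variance $v$ maps $R$ to $R+2v$ and preserves the integral.
- A peak centered at $t$ maps $R$ to $R/(1+cR)$ and preserves the height.

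A chain of $n$ consecutive peaks with a common center thus has width $R_n$ and integral $J_n$, where

$$R_1=\frac1c,\quad R_{n+1}=\frac{R_n+r}{1+c(R_n+r)},\qquad J_1=\sqrt{\frac\pi c},\quad J_{n+1}=\frac{J_n}{\sqrt{1+c(R_n+r)}} .$$

Propagate each stage toward $u=0$. The map $R\mapsto R/(1+cR)$ is increasing with slope at most one. The final width is therefore largest when all floors lie nearest to $u=0$. With $j\le5$ floors it is at most

$$L_j=R_{6-j}+j(r+0.0012)+r_0 .$$

The overlap of the two stages is then at most $e^{-\pi^2/(L_j+L_{j'})}$ times its value for coinciding centers.

That value is at most $J_n$. To see this, add independent noise of variance $1/2c$ to each of the $n$ phases. The value equals $(\pi/c)^{n/2}$ times the density at zero of their successive differences. Longer gaps increase the covariance of this Gaussian vector, and so lower its density at zero.

Set $E_{jj'}=e^{-\pi^2/(L_j+L_{j'})}$ for $j,j'\le5$. Set $E_{jj'}=1/2$ if either index is 6, and $J_0=2\pi$. We have shown that

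$$P_{\rm w}\le2\times10^{-9}+1.008\,K\sum_{k=0}^{12}M_k, \tag{C1}$$

where

$$M_k=b^kw^{12-k}J_{12-k}\,C_k,\qquad C_k=\sum_{j+j'=k}\binom6j\binom6{j'}E_{jj'} .$$

### 4. Evaluation

All entries below are rounded upward.

| $j$ | $R_{6-j}$ ($X,Z$) | $L_j$ ($X,Z$) | $R_{6-j}$ ($Y$) | $L_j$ ($Y$) |
|---|---|---|---|---|
| 0 | 0.1961 | 0.234 | 0.2351 | 0.311 |
| 1 | 0.2165 | 0.291 | 0.2497 | 0.396 |
| 2 | 0.2512 | 0.362 | 0.2771 | 0.495 |
| 3 | 0.3151 | 0.462 | 0.3326 | 0.622 |
| 4 | 0.4531 | 0.636 | 0.4613 | 0.822 |
| 5 | 0.8889 | 1.108 | 0.8889 | 1.320 |

| $k$ | $J_{12-k}$ ($X,Z$) | $C_k$ ($X,Z$) | $10^9M_k$ | $J_{12-k}$ ($Y$) | $C_k$ ($Y$) | $10^9M_k$ |
|---|---|---|---|---|---|---|
| 0 | 0.323 | $6.95\times10^{-10}$ | 1 | 0.236 | $1.29\times10^{-7}$ | 17 |
| 1 | 0.358 | $8.23\times10^{-8}$ | 2 | 0.271 | $1.04\times10^{-5}$ | 104 |
| 2 | 0.396 | $3.49\times10^{-6}$ | 4 | 0.312 | $2.84\times10^{-4}$ | 220 |
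| 3 | 0.439 | $7.70\times10^{-5}$ | 6 | 0.359 | $3.81\times10^{-3}$ | 229 |
| 4 | 0.489 | $1.12\times10^{-3}$ | 7 | 0.414 | $3.03\times10^{-2}$ | 141 |
| 5 | 0.545 | $1.58\times10^{-2}$ | 7 | 0.478 | 0.171 | 62 |
| 6 | 0.612 | 1.10 | 35 | 0.554 | 1.63 | 46 |
| 7 | 0.693 | 6.30 | 15 | 0.646 | 7.43 | 17 |

For $k\ge8$ we use $E_{55}<0.024$, so that $C_k\le\binom6{k-6}+0.024\binom{12}k<27$. We also have $J_4,J_3,J_2,J_1\le0.797,\,0.941,\,1.171,\,1.672$. These terms contribute less than $6\times10^{-9}$ in total.

The sums are thus at most $83\times10^{-9}$ for $X,Z$ and $842\times10^{-9}$ for $Y$. Equation (C1) gives the stated bounds on $P_{\rm w}$.

### 5. Survival probability

By linearity and positivity it suffices to treat a Gaussian initial phase and multiply the result by $\lambda$. Let $y_i=z_i$ for the checks and $y_0=z_0/2$ for the selection. Define $\mathcal N=\mathbb E\,e^{-c\sum y_i^2}$. Let $\mathbb E'$ be the centered Gaussian measure obtained by reweighting with $e^{-c\sum y_i^2}/\mathcal N$. Equation (B4) and Jensen's inequality give

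$$P_{\rm s}\ge0.953^{13}\,\mathcal N\exp\sum_i\mathbb E'\big[cy_i^2-Q_i-Q_i^2/3\big].$$

The variance $v_i=\mathbb E'y_i^2$ can only grow if we enlarge the prior covariance or remove weights. We therefore pass to center values, take a flat initial distribution, and keep only the six weights of one stage. For the $m$th check of that stage,

$$\frac1{2v_i}\ge\frac1{R_m}+\frac1{R_{7-m}}-c>4 .$$

Likewise $v_0\le L_0/8$. Thus $v_i<1/8$ in every round.

For a check, let $e=\frac{15}{256}\mathbb E'\nu^2\le2.6\times10^{-4}$. For the selection, let $e=0$. Minkowski's inequality gives $\mathbb E'Q_i^2\le3(v_i+e)^2$. Each summand is then at least

$$v_i\big(\tfrac18-v_i\big)-e(1+2v_i+e),$$

so the sum exceeds $-0.004$.

Passing to center values enlarges the covariance, and so can only decrease $\mathcal N$. Apply the two operations of Sec. C 3 backward through all thirteen rounds, with $c/4$ in place of $c$ at the selection. At the first check this gives at least

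$$0.4223\,e^{-6.072\,\theta^2}\quad(X,Z),\qquad0.2587\,e^{-4.564\,\theta^2}\quad(Y).$$

The phase there has variance $\ell^2\Delta^2/2+3d/2$, which is $0.2301$ or $0.4602$. Averaging gives $\mathcal N\ge0.2167$ and $\mathcal N\ge0.1133$. Since $0.953^{13}e^{-0.004}>0.532$, we obtain $P_{\rm s}\ge0.115$ and $P_{\rm s}\ge0.060$. ∎

## Appendix D: Proof of Theorem 2

### 1. Deterministic protocol

Let $N=\lfloor1/(6\sqrt{\kappa\tau})\rfloor$. Equation (3) is trivial if $N=0$, so assume $N\ge1$. A fault-free single-gate round with offset $\chi$ returns $\pm1$ with mean $\cos(z-\chi)$, where $z$ is the average phase during the gate.

To prepare, run $N$ rounds with $\chi=0$ and $N$ rounds with $\chi=\pi/2$. Let $m_1$ and $m_2$ be the two sample means. At $t=0$, displace the storage so that $\theta$ decreases by $\arg(m_1+im_2)$. This gives $\rho_+$. For $\rho_-$, also apply the anticommuting logical displacement $\hat W$. To measure, take the majority of $N$ rounds with $\chi=0$.

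Let $\theta_*$ be the phase just before the displacement. Since $\kappa\tau N\le1$, the variance accumulated over the whole protocol is

$$\tfrac12\ell^2\big(e^{\kappa\tau N}-e^{-2\kappa\tau N}\big)\le3\pi\kappa\tau N .$$

By the reflection principle, the undisplaced path stays within $0.1$ of $\theta_*$, except with probability $4e^{-1/(600\pi\kappa\tau N)}$.

Fix such a path. Faults change each conditional mean by at most $2p_{\rm f}\le0.2$. By the Azuma–Hoeffding inequality, $m_1$ and $m_2$ both lie within $0.2$ of their averaged conditional means, except with probability $4e^{-N/50}$. In that case

$$|m_1+im_2-e^{i\theta_*}|\le\sqrt2\,(0.1+0.2+0.2)=1/\sqrt2 ,$$

so the prepared phase is within $\pi/4$ of its target.

Each measurement outcome then has bias at least $\cos(\pi/4+0.1)-0.2>0.43$ toward the correct value. The majority fails or ties with probability below $e^{-N/50}$. In total,

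$$\epsilon_{\rm SPAM}\le5e^{-N/50}+4e^{-1/(600\pi\kappa\tau N)} ,$$

and our choice of $N$ gives Eq. (3). ∎

For the noise channels of Sec. II A, this preparation also keeps the grid structure of the seed in the conjugate quadrature. That structure is measured by $\langle e^{i\vartheta}\rangle$ with $\vartheta=(2\pi/\ell)e^{\kappa t/2}\hat p$, which commutes with the feedback displacement.

If the qubit does not decay, each gate shifts $\vartheta$ by $\pm\pi[1-O(N\kappa\tau)]$, with independent uniform signs. There are $2N$ gates, so the terms $\pm\pi$ sum to a multiple of $2\pi$. Loss adds variance $O(N\kappa\tau)$. If $p_\downarrow$ is the decay probability per gate, $\langle e^{i\vartheta}\rangle$ changes by $O(N^3\kappa^2\tau^2+N\kappa\tau+Np_\downarrow)$. This is $O(\sqrt{\kappa\tau})$ when $p_\downarrow=O(\kappa\tau)$.

### 2. Lower bound

Choose the fault that holds the qubit in $|g\rangle$ for the whole round. With probability $p_{\rm f}^k$, the first $k$ rounds all have this fault. Their record is then independent of the input. The storage undergoes loss with transmissivity $\eta=e^{-\kappa\tau k}$, followed by an input-independent displacement. On this event, the error is at least the minimum error for distinguishing the two attenuated states.

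Write $\hat W=\hat D(\beta)$ with $|\beta|^2=\pi/2$. Take purifications with $|\langle\psi_-|\hat W|\psi_+\rangle|=\mu$. Let $V$ be the beam-splitter isometry of the loss channel. A displacement of its environment satisfies

$$V^\dagger\hat D_{\rm E}(\alpha)V=e^{-\eta|\alpha|^2/2}\,\hat D(\sqrt{1-\eta}\,\alpha).$$

Set $\alpha=\beta/\sqrt{1-\eta}$. By Uhlmann's theorem, the root fidelity of the attenuated states obeys

$$F\ge\mu\,e^{-\pi\eta/[4(1-\eta)]}\ge\mu\,e^{-\pi/(4\kappa\tau k)} .$$

The Helstrom and Fuchs–van de Graaf bounds give a discrimination error of at least $(1-\sqrt{1-F^2})/2\ge F^2/4$. The overall error is therefore at least

$$\tfrac14\mu^2p_{\rm f}^k\,e^{-\pi/(2\kappa\tau k)} .$$

Taking $k=\big\lceil\sqrt{\pi/[2\kappa\tau\ln(1/p_{\rm f})]}\,\big\rceil$ gives Eq. (4). ∎
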